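# A heat kernel proof that Ahlfors regular RCD spaces are uniformly rectifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyde, Villa and Violo proved that bounded Ahlfors regular RCD(K,N) spaces are uniformly rectifiable. Their proof uses the structure theory of RCD spaces, Gromov–Hausdorff compactness and harmonic splitting maps. We give a direct proof from four standard inequalities: Bishop–Gromov, Poincaré, Bakry–Émery and the Gaussian heat kernel bounds. The charts are linear combinations of $k$ heat kernels, and the constants are effective.

## 1. Introduction

Let $(X,d,m)$ be an $\mathrm{RCD}(K,N)$ space with $N<\infty$ and $\operatorname{supp}m=X$. It is *Ahlfors $k$-regular* if, for some $A\ge1$,

$$A^{-1}s^k\le m(B(x,s))\le As^k \tag{1}$$

for all $x\in X$ and $0<s<\operatorname{diam}X$. It is *uniformly $k$-rectifiable* if, in addition, there are $\theta,L>0$ with the following property. For all $x\in X$ and $0<r<\operatorname{diam}X$, there is an $L$-Lipschitz map from a subset of $B(0,r)\subset\mathbb R^k$ to $X$ whose image meets $B(x,r)$ in measure at least $\theta r^k$. The *local* versions ask for the same when $x$ lies in a bounded set and the radius is small. The constants and the bound on the radius may then depend on that set.

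**Theorem 1** (Hyde–Villa–Violo [HVV, Theorems 1.1 and 1.2]).

(a) *Every bounded Ahlfors $k$-regular $\mathrm{RCD}(K,N)$ space is uniformly $k$-rectifiable. In particular, every bounded non-collapsed $\mathrm{RCD}(K,N)$ space (that is, with $m=\mathcal H^N$) is uniformly $N$-rectifiable.*

(b) *Every locally Ahlfors $k$-regular $\mathrm{RCD}(K,N)$ space is locally uniformly $k$-rectifiable.*

(c) *Every Ahlfors $k$-regular $\mathrm{RCD}(0,N)$ space is uniformly $k$-rectifiable.*

We deduce this from the next statement, which also contains the $(1+\varepsilon)$-bi-Lipschitz refinement in [HVV, Proposition 3.3]. We write $p_t$ for the heat kernel.

**Theorem 2.** *For $N,A\ge1$ and $\varepsilon\in(0,1]$ there is $\theta=\theta(N,A,\varepsilon)>0$ with the following property. Let $X$ be an $\mathrm{RCD}(K,N)$ space, let $o\in X$, and let $r>0$ satisfy $Kr^2\ge-1$. Suppose that, for some real $k>0$, (1) holds for all $x\in B(o,r)$ and $0<s\le r$.*

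*Then $k$ is an integer, and there is a Borel set $U\subset B(o,r)$ with $m(U)\ge\theta r^k$ on which a map*

$$x\longmapsto M\big(p_\tau(x,y_1),\dots,p_\tau(x,y_k)\big)\in\mathbb R^k$$

*is $(1+\varepsilon)$-bi-Lipschitz, for suitable $\tau>0$, $y_1,\dots,y_k\in X$ and a $k\times k$ matrix $M$.*

### Previous work

To my knowledge, the only previous proof of Theorem 1 is that of [HVV]. It relies on:

- compactness and stability of the RCD class under measured Gromov–Hausdorff convergence;
- the structure theory of [MN, AHT], which rests on the splitting theorem;
- existence and propagation of harmonic $\delta$-splitting maps [BPS1, BPS2], which need Hessians and Sobolev calculus on varying spaces;
- a modified form of the local splitting theorem of [BNS].

Its constants come from arguments by contradiction.

Two related results do not give uniform rectifiability. Honda and Sire [HS, Theorem 8.2] show that the heat kernel map of a compact RCD space into $L^2$ is bi-Lipschitz off a set of small measure. Li [Li] gives a short proof of qualitative rectifiability for $\mathrm{MCP}(K,N)$ spaces with finite upper $N$-density.

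### What is new

The proof below uses none of the four ingredients above. It involves no tangent cones, limits of spaces, harmonic functions or Hessians, and no prior knowledge of rectifiability or dimension. Besides first-order Sobolev calculus, it needs only the inequalities (I)–(IV) of Section 2. The constant $\theta$ can be computed from the constants in those inequalities.

The idea is as follows. In $\mathbb R^k$, the function $\log p_t(z,y)+|z-y|^2/4t$ is constant. On $X$, replace $z-y$ by $v(z)-v(y)$, where $v_1,\dots,v_k$ have almost orthonormal gradients. Expanding the square, the energy of the resulting function is at most $k-2k+k=0$, up to small errors. So this function is almost constant. Since $-4t\log (t^{k/2}p_t)\approx d^2$, it follows that $|v(z)-v(y)|\approx d(z,y)$. Both the bound $k$ on the first term and the existence of $v$ come from the entropy of the heat kernel, which (1) determines up to a bounded error.

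### Sources of the ideas

The Fisher form of Step 1, its upper bound and its relation to entropy are known in smooth settings: see Bamler [Ba], Chow–Koirala [CK], Ge [Ge] and Koirala [Ko]. The paper [CK] also builds splitting maps for Ricci flows from this form. A similar pull-back metric on RCD spaces is studied in [AHPT]. Heat kernels were used as coordinates by Jones, Maggioni and Schul [JMS]. Deducing bi-Lipschitz bounds from control of gradients at all scales goes back to Cheeger and Colding [CC].

## 2. Tools

To prove Theorem 2, replace $(d,m)$ by $(d/r,m/r^k)$. Thus $r=1$ and $X$ is an $\mathrm{RCD}(-1,N)$ space. Put

$$B=B(o,1),\qquad B'=B(o,\tfrac12),\qquad \varphi_0=\min\{1,(3-4d(o,\cdot))_+\}.$$

Positive constants $c,C$ depend only on $N$ and $A$. Subscripts indicate any further dependence.

We write $P_t=e^{t\Delta}$ for the heat semigroup. Its kernel is continuous and symmetric, and $P_t1=1$. The space $X$ is proper, and a continuous $f\in W^{1,2}$ with $|\nabla f|\le L$ is $L$-Lipschitz.

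**(I) Bishop–Gromov** [St]. For $0<s\le R$,

$$m(B(x,R))\le C(R/s)^Ne^{CR}\,m(B(x,s)).$$

In particular $k\le N$. Put $V(z,t)=m(B(z,\sqrt t))$. Summing over annuli gives $\int e^{-\alpha d(z,y)^2/t}\,dm(y)\le C_\alpha V(z,t)$ for $\alpha>0$ and $t\le1$. We use this whenever we integrate a Gaussian bound.

**(II) Poincaré** [Ra, Theorem 1]. For locally Lipschitz $f$ and $s\le1$,

$$\operatorname{avg}_{B(x,s)}\big|f-\operatorname{avg}_{B(x,s)}f\big|\le Cs\,\operatorname{avg}_{B(x,2s)}|\nabla f|.$$

**(III) Bakry–Émery** [AGS, Corollary 2.3]. For bounded $f\in W^{1,2}$ and $t>0$, almost everywhere,

$$e^{-2t}|\nabla P_tf|^2\le\frac{P_t(f^2)-(P_tf)^2}{2t}\le e^{2t}P_t|\nabla f|^2 .$$

**(IV) Gaussian bounds** [JLZ, Theorem 1.2, Corollary 1.2 and (3.11)]. For $0<t\le2$ and $0<\eta\le1$, with $d=d(z,y)$,

$$C_\eta^{-1}e^{-\frac{d^2}{(4-\eta)t}}\le V(z,t)\,p_t(z,y)\le C_\eta e^{-\frac{d^2}{(4+\eta)t}},$$

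$$\sqrt t\,|\nabla p_t(z,y)|+t\,|\partial_tp_t(z,y)|\le \frac{C}{V(z,t)}\,e^{-\frac{d^2}{5t}}\quad\text{a.e.}$$

Gradients of $p_t(z,y)$ are always taken in $z$. The last bound holds with any number larger than $4$ in place of $5$. By (I), it therefore also holds with $V(y,t)$ in place of $V(z,t)$.

We record two consequences for $z\in B$ and $t\le1$. Set $\ell_t=\log(t^{k/2}p_t)$. Then (IV) and (1) give

$$\big|4t\,\ell_t(z,y)+d^2\big|\le\eta\,d^2+C_\eta t. \tag{2}$$

Since $\frac25-\frac13=\frac1{15}$, (IV) also gives

$$t\,\frac{|\nabla p_t|^2}{p_t}(z,y)\le \frac{C}{V(z,t)}\,e^{-\frac{d^2}{15t}}. \tag{3}$$

**Gradients as vectors.** The tangent module is a separable Hilbert module, so it has a measurable orthonormal frame [Gi, §1.4]. In this frame, $\nabla$ is a bounded linear map from $W^{1,2}$ to $L^2(X;\ell^2)$.

Fix a countable $\mathbb Q$-vector space $\mathcal D$ of compactly supported Lipschitz functions that is dense in both $W^{1,2}$ and $C_0(X)$. Let $T_z$ be the closure of $\{\nabla f(z):f\in\mathcal D\}$. For a.e. $z$ this is a Hilbert space, and each $f\in W^{1,2}$ satisfies $\nabla f(z)\in T_z$ a.e. We assume nothing about $\dim T_z$.

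The map $y\mapsto p_t(\cdot,y)$ is continuous into $W^{1,2}$, so we may take $\nabla p_t(z,y)$ jointly measurable. By (IV) we can differentiate under the integral: for bounded $f$ and a.e. $z$,

$$\nabla P_tf(z)=\int f(y)\nabla p_t(z,y)\,dm(y),\qquad\text{and in particular}\quad \int\nabla p_t(z,y)\,dm(y)=0. \tag{4}$$

## 3. Proof of Theorem 2

### Step 1. Entropy determines the dimension

For $t\le1$ and a.e. $z\in B$, define the *Fisher form* on $T_z$ and its trace by

$$J_t(z)[\xi]=2t\int\frac{\langle\xi,\nabla p_t(z,y)\rangle^2}{p_t(z,y)}\,dm(y),\qquad j_t(z)=2t\int\frac{|\nabla p_t(z,y)|^2}{p_t(z,y)}\,dm(y).$$

By (3), $j_t\le C$.

**Lemma 1.** *We have $\dim T_z=k$ and $j_t(z)\le ke^{2t}$ for a.e. $z\in B$. Moreover, there are $\tau\in[c,1]$ and a Borel set $E_0\subset B'$ with $m(E_0)\ge c$ on which all eigenvalues of $J_\tau$ are at least $\frac12$.*

*Proof.* Let $\nu=p_t(z,\cdot)\,m$. For $\xi\in T_z$, let $h=\langle\xi,\nabla p_t(z,\cdot)\rangle/p_t(z,\cdot)$. By (4), for a.e. $z$, all $\xi$ and all $f\in\mathcal D$,

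$$\int h\,d\nu=0,\qquad \int fh\,d\nu=\langle\xi,\nabla P_tf(z)\rangle,\qquad 2t\int h^2\,d\nu=J_t(z)[\xi].$$

The left inequality in (III) gives $2t(\int fh\,d\nu)^2\le e^{2t}|\xi|^2\int f^2d\nu$. Since $\mathcal D$ is dense in $L^2(\nu)$,

$$J_t(z)[\xi]\le e^{2t}|\xi|^2. \tag{5}$$

Apply Cauchy–Schwarz to $h$ and $f-P_tf(z)$, and then the right inequality in (III). This gives

$$\langle\xi,\nabla P_tf(z)\rangle^2\le J_t(z)[\xi]\;e^{2t}P_t|\nabla f|^2(z). \tag{6}$$

As $t\to0$, we have $\nabla P_tf\to\nabla f$ in $L^2$ and $P_t|\nabla f|^2\to|\nabla f|^2$ in $L^1$. So every sequence $t\to0$ has a subsequence along which both converge a.e., for all $f\in\mathcal D$. Along it, (5) and (6) give $J_t(z)[\xi]\to|\xi|^2$ for $\xi=\nabla f(z)$. By (5) and density, the same holds for all $\xi\in T_z$. Since $j_t\le C$, the dimension $n(z)=\dim T_z$ is at most $C$, and $j_t(z)\to n(z)$ along the subsequence. Hence $j_t\to n$ in $L^1(B)$ as $t\to0$.

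Now let $\varphi$ be Lipschitz with compact support in $B$, and consider the entropy

$$S(t)=-\iint\varphi(z)\,p_t(z,y)\,\ell_t(z,y)\,dm(z)\,dm(y).$$

We have $\partial_t(p_t\ell_t)=(\ell_t+1)\Delta_zp_t+\frac k{2t}p_t$. The bounds (IV), (2) and (3) allow us to differentiate $S$ and integrate by parts in $z$:

$$S'(t)=\frac1{2t}\int\varphi\,(j_t-k)\,dm+\iint(\ell_t+1)\langle\nabla\varphi,\nabla p_t\rangle\,dm\,dm .$$

By (2), $|\ell_t|\le C(1+d^2/t)$. So (IV) shows that $|S(t)|\le C\|\varphi\|_\infty$, and that the double integral in $S'$ has modulus at most $Ct^{-1/2}\operatorname{Lip}\varphi$. Integrating in $t$ gives

$$\left|\int_s^1\!\int\varphi\,(k-j_t)\,dm\,\frac{dt}t\right|\le C\big(\|\varphi\|_\infty+\operatorname{Lip}\varphi\big)\qquad(0<s<1). \tag{7}$$

Divide by $\log(1/s)$ and let $s\to0$. We get $\int\varphi\,(k-n)\,dm=0$ for every $\varphi$. Thus $n=k$ a.e. in $B$, and $k$ is an integer. Now (5) gives $j_t\le ke^{2t}$.

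Finally, (7) with $\varphi=\varphi_0$ gives $\int_s^1\int\varphi_0(ke^{2t}-j_t)\,dm\,\frac{dt}{t}\le C$, with a nonnegative integrand. So some $\tau\in[c,1]$ satisfies

$$\int_{B'}(ke^{2\tau}-j_\tau)\,dm\le \tfrac14m(B').$$

The set $E_0\subset B'$ where $ke^{2\tau}-j_\tau\le\frac12$ then has measure at least $m(B')/2$. All $k$ eigenvalues of $J_\tau$ are at most $e^{2\tau}$. Hence on $E_0$ each is at least $e^{2\tau}-\frac12\geq\frac12$. ∎

### Step 2. Choosing the coordinates

**Lemma 2.** *There are $y_1,\dots,y_k\in X$ such that the functions $u_a=p_\tau(\cdot,y_a)$ have the following properties. Their Gram matrix $G=(\langle\nabla u_a,\nabla u_b\rangle)_{a,b}$ satisfies $G\ge cI$ on a Borel set $E_1\subset B'$ with $m(E_1)\ge c$. Also, for $0<s\le1$,*

$$\operatorname{Lip}u_a\le C,\qquad |P_su_a-u_a|+|\nabla P_su_a-\nabla u_a|\le Cs\quad\text{a.e. in }X. \tag{8}$$

*Proof.* Let $Y=B(o,R)$. By (3), we can choose $R\le C$ so that $X\setminus Y$ contributes at most $\frac14$ to $j_\tau(z)$ for a.e. $z\in B'$. Since $p_\tau\ge c$ on $B'\times Y$, Lemma 1 gives, for a.e. $z\in E_0$,

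$$Q(z):=\int_Y\nabla p_\tau(z,y)\otimes\nabla p_\tau(z,y)\,dm(y)\ge c\,\mathrm{Id}_{T_z}.$$

The Cauchy–Binet formula in the $k$-dimensional space $T_z$ gives

$$\int_{Y^k}\det\big(\langle\nabla p_\tau(z,y_a),\nabla p_\tau(z,y_b)\rangle\big)_{a,b}\,dm(y_1)\cdots dm(y_k)=k!\det Q(z)\ge c .$$

Integrate over $z\in E_0$. As $m(Y)\le C$, some $y_1,\dots,y_k\in Y$ satisfy $\int_{B'}\det G\,dm\ge c$.

By (I), $V(y_a,\tau/2)\ge c$. So (IV) gives $\operatorname{Lip}u_a\le C$, and hence $G\le CI$. It follows that $\det G\ge c$ on a set $E_1\subset B'$ of measure at least $c$, and that $G\ge cI$ there.

The bound on $\partial_tp_t$ in (IV) shows that $h=p_{s+\tau/2}(\cdot,y_a)-p_{\tau/2}(\cdot,y_a)$ satisfies $|h|\le Cs$. Since $P_su_a-u_a=P_{\tau/2}h$, the left inequality in (III) gives the rest of (8). ∎

Put $u=(u_1,\dots,u_k)$, and fix a bounded Borel representative of $G$. Note that (8) persists for linear combinations of the $u_a$ with coefficients bounded by $C$. Below, $\|\cdot\|$ is the operator norm.

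### Step 3. The Gram matrix is almost constant at all small scales

**Lemma 3.** *For each $\sigma\in(0,1]$ there is a Borel set $E\subset E_1$ with $m(E)\ge m(E_1)/2$ such that*

$$P_s\big(\|G-G(x)\|\big)(x)\le C\sigma^{1/4}\qquad\text{for all }x\in E\text{ and }0<s\le\sigma .$$

*Proof.* Let $f$ be one of the functions $u_a\pm u_b$, and let $g=|\nabla f|^2\le C$. By (8) and (III), for $s\le1$,

$$g\le|\nabla P_sf|^2+Cs\le P_sg+Cs\quad\text{a.e.}$$

The exceptional set can be taken independent of $s$, because $s\mapsto P_sg(x)$ is continuous. By Jensen's inequality, $g^2\le P_s(g^2)+Cs$ a.e. Use this with $\sigma-s$ in place of $s$, and apply $P_s$. We obtain $P_s(g^2)\le P_\sigma(g^2)+C\sigma$ everywhere. Hence, for a.e. $x$ and all $s\le\sigma$,

$$\begin{aligned}P_s\big((g-g(x))^2\big)(x)&=P_s(g^2)(x)-2g(x)P_sg(x)+g(x)^2\\&\le P_\sigma(g^2)(x)-g(x)^2+C\sigma=:D_f(x).\end{aligned}$$

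In particular, $D_f\ge0$ a.e. As $\varphi_0$ is $4$-Lipschitz and vanishes outside $B$, symmetry of $p_\sigma$ and (IV) give

$$\|P_\sigma\varphi_0-\varphi_0\|_{L^1}\le8\int_B\int d(z,y)\,p_\sigma(z,y)\,dm(y)\,dm(z)\le C\sqrt\sigma .$$

Therefore

$$\int_{B'}D_f\,dm\le\int\varphi_0D_f\,dm\le\int g^2\,(P_\sigma\varphi_0-\varphi_0)\,dm+C\sigma\le C\sqrt\sigma .$$

By Chebyshev's inequality, $\sum_fD_f\le C\sqrt\sigma$ on $B'$ outside a set of measure at most $m(E_1)/2$. The lemma now follows from Cauchy–Schwarz and the identity $4G_{ab}=|\nabla(u_a+u_b)|^2-|\nabla(u_a-u_b)|^2$. ∎

### Step 4. The coordinates recover the distance

**Lemma 4.** *Let $\delta>0$. If $\sigma=\sigma(N,A,\delta)$ is small enough, then for all $x\in E$ and $x'\in X$ with $0<d(x,x')\le\sqrt\sigma/10$,*

$$\left|\frac{|G(x)^{-1/2}(u(x')-u(x))|}{d(x,x')}-1\right|\le\delta .$$

*Proof.* Put $v=G(x)^{-1/2}u$. Its components satisfy (8), and their Gram matrix is $H=G(x)^{-1/2}\,G\,G(x)^{-1/2}$. Let $w=\|H-I\|$. Then $w\le C$, and Lemma 3 gives

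$$P_sw(x)\le C\sigma^{1/4}\qquad(0<s\le\sigma). \tag{9}$$

Let $\rho=d(x,x')$ and $t=(\lambda\rho)^2$, with $\lambda\in(0,1)$ to be chosen. Note that $B(x,4\rho)\subset B$ and $\rho^2+t\le\sigma$. For $y\in X$, define the locally Lipschitz function

$$F_y(z)=\ell_t(z,y)+\frac{|v(z)-v(y)|^2}{4t}.$$

Its gradient is

$$\nabla F_y(z)=\frac{\nabla p_t(z,y)}{p_t(z,y)}-\frac1{2t}\sum_a\big(v_a(y)-v_a(z)\big)\nabla v_a(z).$$

Expand the square and use (4). Writing $H(z)[\xi]=\langle H(z)\xi,\xi\rangle$, we get for a.e. $z\in B$

$$\begin{aligned}2t\int|\nabla F_y(z)|^2p_t(z,y)\,dm(y)={}&j_t(z)-2\sum_a\langle\nabla P_tv_a,\nabla v_a\rangle(z)\\&+\frac1{2t}\int H(z)[v(y)-v(z)]\,p_t(z,y)\,dm(y).\end{aligned}$$

We bound the three terms on the right.

- By Lemma 1, the first is at most $k+Ct$.
- By (8), the second is at most $-2\operatorname{tr}H+Ct\le-2k+C(w+t)$.
- By (III) and (8), the third is at most

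$$\begin{aligned}\frac{1+w}{2t}\sum_a\Big(P_t(v_a^2)-(P_tv_a)^2+(P_tv_a-v_a)^2\Big)&\le(1+w)\big(e^{2t}P_t\operatorname{tr}H+Ct\big)\\&\le k+C(w+P_tw+t).\end{aligned}$$

The main terms cancel, leaving

$$t\int|\nabla F_y(z)|^2p_t(z,y)\,dm(y)\le C\big(w(z)+P_tw(z)+t\big).$$

Integrate this over $z\in B(x,4\rho)$ against $p_{\rho^2}(x,z)$. By (9), the right side becomes at most

$$C\big(P_{\rho^2}w(x)+P_{\rho^2+t}w(x)+t\big)\le C\sigma^{1/4}.$$

For $z\in B(x,4\rho)$ and $y\in B(x,\lambda\rho)$, (IV) gives $p_{\rho^2}(x,z)\,p_t(z,y)\ge c_\lambda\rho^{-2k}$. So by (1) we can fix $y\in B(x,\lambda\rho)$ with

$$\rho^2\operatorname{avg}_{B(x,4\rho)}|\nabla F_y|^2\le C_\lambda\sigma^{1/4}.$$

The ball $B(x,2\rho)$ contains both $B(x,\lambda\rho)$ and $B(x',\lambda\rho)$. Thus (II) and (1) give

$$\big|\operatorname{avg}_{B(x',\lambda\rho)}F_y-\operatorname{avg}_{B(x,\lambda\rho)}F_y\big|\le C_\lambda\sigma^{1/8}. \tag{10}$$

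On the other hand, (2) shows that for $z\in B(x,2\rho)$,

$$\Big|4tF_y(z)-\big(|v(z)-v(y)|^2-d(z,y)^2\big)\Big|\le(9\eta+C_\eta\lambda^2)\rho^2 .$$

Since $v$ is $C$-Lipschitz, the quantity $|v(z)-v(y)|^2-d(z,y)^2$ is within $C\lambda\rho^2$ of $0$ on $B(x,\lambda\rho)$. On $B(x',\lambda\rho)$, it is within $C\lambda\rho^2$ of $|v(x')-v(x)|^2-\rho^2$. Inserting this in (10) gives

$$\left|\frac{|v(x')-v(x)|^2}{\rho^2}-1\right|\le18\eta+C_\eta\lambda+C_\lambda\sigma^{1/8}.$$

Choose $\eta$, then $\lambda$, then $\sigma$, so that each term is at most $\delta/3$. The lemma follows because $|q-1|\le|q^2-1|$ for $q\ge0$. ∎

### Conclusion

Take $\delta=\varepsilon/4$, and let $\sigma$ and $E$ be as in Lemmas 4 and 3. Let $L=L(N,A)$ be a Lipschitz constant for $u$. On $E$ we have $\|G^{-1/2}\|\le C$. Together with (I), this lets us partition $E$ into at most $C_\varepsilon$ Borel sets of diameter at most $\sqrt\sigma/10$, on each of which $G^{-1/2}$ oscillates by at most $\delta/L$.

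One of these sets, $U$, has $m(U)\ge c/C_\varepsilon=:\theta$. Let $M$ be any value of $G^{-1/2}$ on $U$. By Lemma 4, for all $x,x'\in U$,

$$\big|\,|Mu(x)-Mu(x')|-d(x,x')\big|\le2\delta\,d(x,x')=\tfrac\varepsilon2\,d(x,x').$$

Since $1-\varepsilon/2\ge(1+\varepsilon)^{-1}$, the map $Mu$ is $(1+\varepsilon)$-bi-Lipschitz on $U$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Take $\varepsilon=1$ in Theorem 2. The image of $U$ has diameter at most $4r$. After a translation and a dilation by $\frac15$, it lies in $B(0,r)\subset\mathbb R^k$. So $U$ is a $10$-Lipschitz image of a subset of that ball. Put $r_0=|K|^{-1/2}$ if $K<0$, and $r_0=\infty$ otherwise.

(c) Theorem 2 applies to every ball of radius $r<\operatorname{diam}X$, with the same $A$.

(b) Given a bounded set $Z$, choose $A$ and $R$ so that (1) holds for all $x$ in the $1$-neighbourhood of $Z$ and all $s<R$. Theorem 2 then applies for all $o\in Z$ and $r<\min\{1,R,r_0\}$.

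(a) Given $r<\operatorname{diam}X$, apply Theorem 2 with radius $r'=\min\{r,r_0\}$. This suffices, because $r'\ge r\min\{1,r_0/\operatorname{diam}X\}$.

It remains to check that a bounded space with $m=\mathcal H^N$ is Ahlfors $N$-regular. The lower bound in (1) follows from Bishop–Gromov, by comparing a ball with all of $X$. The upper $N$-density of $\mathcal H^N$ is at most $1$ almost everywhere [Fe, 2.10.19]. So Bishop–Gromov gives the upper bound in (1), with a uniform constant, at almost every centre. Such centres are dense, so the bound holds at every centre. ∎

The paper [HVV] also contains a separate theorem on boundaries of non-collapsed spaces, which is not considered here.
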